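\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\J}{\mathcal J}
\newcommand{\Ly}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}

\title[Bessel convolutions in arbitrarily large rank]{Bessel convolutions on complex matrix cones in arbitrarily large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the product formula for the Bessel functions $\J_p$ on the cone of positive semidefinite complex $q\times q$ matrices. It is known to be positive for integers $p\geq q$, where it comes from a Gelfand pair, and for real $p>2q-1$. We prove that it is positive for every half-integer $p\geq q$ in every rank, and for all real $p\geq (4q-1)/3$. For arbitrary real $p\geq q$ it is positive, independently of $q$, whenever one argument has rank at most $\lceil p-q\rceil+\lceil 2(p-q)\rceil$. The proof turns a Riccati inequality into a Lyapunov inequality and thereby trades the Wallach condition on $p-q$ for one on $2(p-q)$. We also obtain the complete monotonicity of a block Hankel determinant at exponents excluded by Gindikin's theorem for the full matrix space, and product formulas for Bessel functions of type $B$ which persist as the rank tends to infinity.
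\end{abstract}

\maketitle

\section{Introduction}

Bessel functions of root systems interpolate the spherical functions of Cartan motion groups in a continuous multiplicity parameter. Brennecken and R\"osler \cite{BR24} showed that in types $A$ and $B$ their large rank asymptotics does not depend on the presence of a group: the limits always have the same shape as Olshanski spherical functions. What characterizes a spherical function, however, is its product formula, and here much less is known. It is a long-standing problem to decide for which multiplicities a product of two Bessel functions is an average of Bessel functions with respect to a probability measure that does not depend on the spectral parameter. We refer to \cite{Ro03, RV08}, and to \cite{GM20} for the role of the type $A$ case in random matrix theory.

In type $B$, the main known non-geometric examples come from a finer structure, the Bessel functions of matrix argument of Herz \cite{He55}. Let $\Pi_q$ be the cone of positive semidefinite complex $q\times q$ matrices and $\J_p$ its Bessel function of index $p$. One asks for probability measures $\delta_x*_p\delta_y$ on $\Pi_q$ such that
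\begin{equation}\label{product}
\J_p(\lambda x)\,\J_p(\lambda y)=\int_{\Pi_q}\J_p(\lambda z)\,d(\delta_x*_p\delta_y)(z)\qquad\text{for all }\lambda\in M_q(\mathbb C).
\end{equation}
For integers $p\geq q$ they exist, and describe the addition of $U_p(\mathbb C)$-invariant random $p\times q$ matrices. R\"osler \cite{Ro07} constructed them for all real $p>2q-1$, with analogous results over $\mathbb R$ and $\mathbb H$. Averaging \eqref{product} over $U_q(\mathbb C)$ gives a product formula of type $B_q$ with multiplicity $(k',k)=(p-q+\frac12,1)$. Her condition then reads $k'>q-\frac12$, so for a fixed non-geometric multiplicity it covers only finitely many ranks. Whether the integer cases in the gap $q\leq p\leq 2q-1$ belong to continuous families was left open, see \cite{Ro07, Vo09}. There is a serious obstacle. The construction rests on the Wishart law of a $2q\times 2q$ Gram matrix with $p$ degrees of freedom, and by Gindikin's theorem no such law exists for non-integer $p<2q-1$.

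In the present paper we show that \eqref{product} nevertheless holds far inside this gap. Put $a=p-q\geq 0$. Theorem \ref{main}, the main result of Section \ref{cones}, gives a positive product formula whenever
\begin{equation}\label{condition}
2a\in\mathbb N_0\qquad\text{or}\qquad \min(\rank x,\rank y)\leq\lceil a\rceil+\lceil 2a\rceil .
\end{equation}
Neither condition involves $q$. Thus for every half-integer $a$ there is a probability preserving convolution on $\Pi_q$ in \emph{all} ranks. Moreover, the second condition covers all $x,y$ for real $p\geq(4q-1)/3$, which closes two thirds of the gap. The consequences for Bessel functions of type $B$ and their large rank limits are drawn in Section \ref{typeB}.

The idea is as follows. Formula \eqref{product} sees only the Hermitian part of the off-diagonal block of the Gram matrix. Integrating out the skew-Hermitian part means integrating over the solutions of a matrix Riccati inequality. By a device from linear control theory, going back to Willems \cite{Wi71}, the inverse of the difference to an extremal solution satisfies a \emph{linear} inequality. The Jacobian of this substitution produces a determinant with exponent $-2a$, and a Laplace transform then moves the positivity question from the Riesz distribution of order $a$ to that of order $2a$. This is contained in Theorem \ref{riesz}, which is also a matrix version of a theorem of Szeg\H{o} \cite{Sz33} in the form given to it by Scott and Sokal \cite{SS14}.

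We do not settle the general problem. The method is specific to complex matrices, that is to $k=1$. It leaves open the remaining indices below $(4q-1)/3$, and we do not claim that \eqref{condition} is necessary.

\section{Bessel functions of matrix argument and of type $B$}\label{Bessel}

Let $H_q$ be the space of complex Hermitian $q\times q$ matrices, with the Lebesgue measure given by the trace form, and let $\Omega_q$ be the interior of $\Pi_q$. For a square matrix $N$ we write $\re N=\frac12(N+N^*)$. The letter $c$ stands for positive constants. For $\re s>q-1$ put
$$\Gamma_q(s)=\int_{\Omega_q}e^{-\tr\xi}\det\xi^{\,s-q}\,d\xi=(2\pi)^{q(q-1)/2}\prod_{j=0}^{q-1}\Gamma(s-j),\qquad \Gamma_0\equiv1 .$$
We use the following facts from \cite[Chapter VII]{FK94}. The measures
$$R^{q}_s=\Gamma_q(s)^{-1}\det\xi^{\,s-q}\,1_{\Omega_q}(\xi)\,d\xi$$
extend to an entire family of tempered distributions supported in $\Pi_q$, the Riesz distributions, and
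\begin{equation}\label{laplace}
\langle R^q_s,e^{-\tr(w\,\cdot\,)}\rangle=\det w^{-s}\qquad (w\in\Omega_q+iH_q).
\end{equation}
By Gindikin's theorem, $R_s^q$ is a positive measure if and only if $s$ lies in the Wallach set $\{0,1,\ldots,q-1\}\cup(q-1,\infty)$. For $s\in\mathbb N$ it is the image of a multiple of Lebesgue measure on $M_{s,q}(\mathbb C)$ under $X\mapsto X^*X$.

Let $C_\kappa$ be the Jack polynomials of index $1$, evaluated at the eigenvalues of $u\in M_q(\mathbb C)$ and normalized by $\sum_{|\kappa|=m}C_\kappa(u)=(\tr u)^m$. They are positive multiples of Schur polynomials. For $p>q-1$ the Bessel function
$$\J_p(u)=\sum_{l(\kappa)\leq q}\frac{(-1)^{|\kappa|}}{[p]_\kappa\,|\kappa|!}\,C_\kappa(u),\qquad [p]_\kappa=\prod_{j=1}^q(p-j+1)_{\kappa_j},$$
is entire and depends only on the non-zero eigenvalues of $u$. For integers $p\geq q$ one has \cite[Section XVI.2]{FK94}
\begin{equation}\label{group}
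\J_p(Z^*Z)=\int e^{-2i\re\tr(\sigma^*Z)}\,d\sigma\qquad (Z\in M_{p,q}(\mathbb C)),
\end{equation}
where $\sigma$ is a uniformly distributed $p\times q$ matrix with $\sigma^*\sigma=1$. The Taylor coefficients of $\J_p$ are rational in $p$, without poles in $p>q-1$. Two rational functions which agree at all large integers are equal, and we refer to this argument as \emph{interpolation}.

For $x,y\in\Pi_q$ consider
$$\Phi^p_{x,y}(\zeta)=\J_p(\zeta x\zeta y),\qquad \zeta\in H_q .$$
Define a linear functional $L^p_{x,y}$ on polynomials in $h\in H_q$ by the identity of power series $L^p_{x,y}(e^{-2i\tr\zeta h})=\Phi^p_{x,y}(\zeta)$. Each value $L^p_{x,y}(f)$ is polynomial in $(x,y)$ and rational in $p$.

Suppose that $p\geq q$ is an integer, and choose $X,Y\in M_{p,q}(\mathbb C)$ with $X^*X=x$ and $Y^*Y=y$. By \eqref{group}, $L^p_{x,y}$ is integration against the law $\nu^p_{x,y}$ of $h=\re(X^*UY)$, with $U$ Haar distributed in $U_p(\mathbb C)$. Here
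$$x+y+2h=(X+UY)^*(X+UY),$$
and \eqref{group} shows that the law of this matrix satisfies \eqref{product}.

\begin{lemma}\label{reduction} Let $p\geq q$ be real.
\begin{enumerate}
\item If $\Phi^p_{x,y}$ is positive definite on the group $H_q$, then there is a compactly supported probability measure $\delta_x*_p\delta_y$ on $\Pi_q$ which satisfies \eqref{product}.
\item If this holds for all $x,y\in\Pi_q$, then $*_p$ extends to a commutative and associative convolution of bounded measures on $\Pi_q$, with unit $\delta_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Bochner's theorem, $\Phi^p_{x,y}(\zeta)=\int e^{-2i\tr\zeta h}d\nu(h)$ for a probability measure $\nu$. As $\Phi^p_{x,y}$ is entire, $\nu$ has all exponential moments, and its moments are given by $L^p_{x,y}$. The eigenvalues of $\zeta x\zeta y$ are non-negative and $[p]_\kappa\geq[q]_\kappa>0$. Therefore
$$\int e^{2\tr\zeta h}d\nu(h)=\J_p(-\zeta x\zeta y)\leq\J_q(-\zeta x\zeta y)=\int e^{2\tr\zeta h}d\nu^q_{x,y}(h)$$
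for all $\zeta\in H_q$, and $\supp\nu$ lies in the convex hull of $\supp\nu^q_{x,y}$. In particular $x+y+2h\in\Pi_q$ and $\|h\|^2\leq\|x\|\|y\|$ on $\supp\nu$.

Let $\delta_x*_p\delta_y$ be the image of $\nu$ under $h\mapsto x+y+2h$. Both sides of \eqref{product} are entire in $\lambda$. Their Taylor coefficients can be written in terms of $\J_p$ and $L^p_{x,y}$, so they agree by interpolation.

(2) For a polynomial $f$, the value $(\delta_x*_p\delta_y)(f)$ is polynomial in $(x,y)$ and rational in $p$. The supports are locally uniformly bounded, so $(x,y)\mapsto\delta_x*_p\delta_y$ is weakly continuous and $*_p$ extends to bounded measures. The algebraic properties need only be checked for point masses and on polynomials. There they follow from the group case by interpolation.
\end{proof}

Finally, let $J_{B_q}(k';\,\cdot\,,\,\cdot\,)$ be the Bessel function of type $B_q$ with multiplicity $k'$ on $\pm e_i$ and $1$ on $\pm e_i\pm e_j$. From its Jack expansion \cite{BF98, BR24} and the formula $\int_{U_q(\mathbb C)} C_\kappa(\lambda u\xi u^*)\,du=C_\kappa(\lambda)C_\kappa(\xi)/C_\kappa(1)$ one obtains, as in \cite{Ro07},
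\begin{equation}\label{radial}
J_{B_q}(k';i\lambda,x)=\int_{U_q(\mathbb C)}\J_p\bigl(\tfrac14\lambda^2ux^2u^*\bigr)\,du,\qquad p=k'+q-\tfrac12 .
\end{equation}
Here $\lambda\in\mathbb C^q$ and $x\in\mathbb R^q$ are regarded as diagonal matrices.

\section{The matrix cones}\label{cones}

Throughout this section $a=p-q$. Our main result is the following.

\begin{theorem}\label{main}
Let $p\geq q$ and $x,y\in\Pi_q$, and assume that \eqref{condition} holds. Then $\Phi^p_{x,y}$ is positive definite, and there is a compactly supported probability measure $\delta_x*_p\delta_y$ on $\Pi_q$ which satisfies \eqref{product}.

In particular, if $2p\in\mathbb N$ or $p\geq(4q-1)/3$, then $*_p$ is a commutative, associative and probability preserving convolution on $\Pi_q$, and the functions $\J_p(\lambda\,\cdot\,)$ are multiplicative for it.
\end{theorem}

We shall deduce this from a statement about the joint distribution of $x,y$ and $h$. Let $\rho_p$ be the image of $R^{2q}_p$ under the linear map
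$$H_{2q}\to H_q^3,\qquad \begin{pmatrix}x&N^*\\N&y\end{pmatrix}\mapsto(x,h,y),\quad h=\re N,$$
which is proper on $\Pi_{2q}$. The distribution $\rho_p$ is supported in the cone $\mathcal C$ of all triples for which
$$Y(t)=x+2th+t^2y$$
is positive semidefinite for every $t\in\mathbb R$. Put $g_p=e^{-\tr(x+y)}\rho_p$. By \eqref{laplace}, its Fourier transform is
\begin{equation}\label{fourier}
\langle g_p,e^{-i\tr(Ax+2Bh+Cy)}\rangle=\det(1+iT)^{-p},\qquad T=\begin{pmatrix}A&B\\B&C\end{pmatrix},\quad A,B,C\in H_q .
\end{equation}

\begin{theorem}\label{riesz}
Let $a\geq0$. If $2a\in\mathbb N_0$ or $q\leq\lceil a\rceil+\lceil2a\rceil$, then $\rho_p$ is a positive measure.
\end{theorem}

\begin{remarks} (1) In the coordinates $x$, $y$, $x+y+2h\in\Pi_q$, the theorem implies that
$$\det\begin{pmatrix}S_1+S_3&S_3\\S_3&S_2+S_3\end{pmatrix}^{-p}$$
is completely monotone on $\Omega_q^3$. For $q=1$ this is Szeg\H{o}'s function $(s_1s_2+s_1s_3+s_2s_3)^{-p}$, see \cite{Sz33, SS14}.

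(2) For non-integer $p<2q-1$ the distribution $R_p^{2q}$ is not positive. Positivity arises only through the projection.
\end{remarks}

The proof of Theorem \ref{riesz} has several steps. The first shows that the analytic continuation in $p$ creates no singular terms, so that it may be carried out pointwise.

\begin{lemma}\label{L2}
For $\re p>q$ the distribution $g_p$ belongs to $L^2(H_q^3)$. Its densities can be chosen such that $p\mapsto\rho_p(x,h,y)$ is holomorphic on $\{\re p>q\}$ for almost all $(x,h,y)$.
\end{lemma}

\begin{proof}
We first show that $\int|\det(1+iT)|^{-2p}\,dA\,dB\,dC<\infty$ for real $p>q$. We have
$$\det(1+iT)=\det(1+iA)\,\det\bigl(1+iC+B(1+iA)^{-1}B\bigr).$$
The last matrix has Hermitian part $P=1+B(1+A^2)^{-1}B$, and
$$\det P=\det(1+A^2+B^2)/\det(1+A^2).$$
For $p>q-\frac12$, scaling gives $\int|\det(P+iC)|^{-2p}dC=c\det P^{\,q-2p}$ with finite $c$. So it remains to estimate
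\begin{equation}\label{AB}
\int\det(1+A^2)^a\,\det(1+A^2+B^2)^{-q-2a}\,dA\,dB .
\end{equation}

Diagonalize $A$, so that $D=1+A^2$ has the entries $d_j=1+\alpha_j^2$ with $d_1\leq\ldots\leq d_q$. By \eqref{laplace} and a Gaussian integral over $B$,
$$\int\det(D+B^2)^{-q-2a}dB=c\int_{\Omega_q}e^{-\tr\Lambda D}\det\Lambda^{2a-1/2}\prod_{i<j}(\lambda_i+\lambda_j)^{-1}\,d\Lambda,$$
where $\lambda_1\geq\ldots\geq\lambda_q$ are the eigenvalues of $\Lambda$. Write $\Lambda=LL^*$ with $L$ lower triangular and with diagonal entries $l_j>0$. By interlacing, $\lambda_1\cdots\lambda_j$ is at least the leading principal minor $l_1^2\cdots l_j^2$. Hence
$$\prod_{i<j}(\lambda_i+\lambda_j)\geq\prod_{j<q}\lambda_1\cdots\lambda_j\geq\prod_jl_j^{2(q-j)} .$$
Since $d\Lambda=c\prod_jl_j^{2(q-j)+1}dL$ and $\tr\Lambda D=\sum_{j\leq i}d_i|L_{ij}|^2$, the integral over $B$ is at most $c\prod_jd_j^{-2a-1/2-(j-1)}$. The Jacobian of the diagonalization satisfies $\prod_{i<j}(\alpha_i-\alpha_j)^2\leq c\prod_jd_j^{\,j-1}$. Thus \eqref{AB} is at most
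$$c\int_{\mathbb R^q}\prod_j(1+\alpha_j^2)^{-a-1/2}\,d\alpha<\infty .$$

For complex $p$ we have $|\det(1+iT)^{-p}|\leq e^{q\pi|\mathrm{Im}\,p|}|\det(1+iT)|^{-\re p}$, and $|\det(1+iT)|\geq1$. By \eqref{fourier} and Plancherel's theorem, $p\mapsto g_p$ is therefore an $L^2$-valued holomorphic function on $\{\re p>q\}$. On each closed disc in this half-plane its Taylor series converges absolutely in norm, and hence absolutely almost everywhere. Countably many discs cover the half-plane, and by the identity theorem the resulting versions agree almost everywhere on overlaps.
\end{proof}

For $a>q$, the density of $\rho_p$ is
\begin{equation}\label{density}
\rho_p(x,h,y)=\frac{c}{\Gamma_q(p)\Gamma_q(a)}\int\det\begin{pmatrix}x&N^*\\N&y\end{pmatrix}^{a-q}dK,\qquad N=h+iK,
\end{equation}
where $c$ depends only on $q$, and the integral is over the bounded set of all $K\in H_q$ for which the block matrix is positive definite. The right side is holomorphic for $\re a>q$. So for almost all $(x,h,y)$, formula \eqref{density} holds for all these $a$ simultaneously.

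From now on we fix a point $(x,h,y)\in\mathcal C$ at which \eqref{density} and the conclusion of Lemma \ref{L2} hold, and for which $y\in\Omega_q$ and $\det Y(t)$ has only simple roots. Almost all points of $\mathcal C$ are of this kind. Real roots of $\det Y(t)$ would be multiple, so $Y(t)\in\Omega_q$ for all $t\in\mathbb R$.

By the spectral factorization of positive definite monic matrix polynomials \cite[Chapter 12]{GLR82}, there is a matrix $M$ whose eigenvalues $z_1,\ldots,z_q$ lie in the open upper half-plane and which satisfies
$$y^{-1/2}\,Y(t)\,y^{-1/2}=(t+M)^*(t+M)\qquad(t\in\mathbb R).$$
The $z_j$ are distinct. Consider the Lyapunov operator on $H_q$ and its adjoint,
$$\Ly W=-i(MW-WM^*),\qquad \Ly^*W=-i(WM-M^*W).$$
Both are invertible, with
\begin{equation}\label{inverse}
\Ly^{-1}Q=\int_0^\infty e^{i\tau M}Q\,e^{-i\tau M^*}d\tau,\qquad (\Ly^*)^{-1}\xi=\int_0^\infty e^{-i\tau M^*}\xi\,e^{i\tau M}d\tau .
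\end{equation}
In particular, both inverses map $\Omega_q$ into itself.

\begin{proposition}\label{riccati}
For $a>q$,
$$\rho_p(x,h,y)=c\,\frac{\det y^{\,2a}}{\Gamma_q(p)}\,I(a),\qquad I(a)=\int_{\Omega_q}\det\bigl(\Ly^{-1}(1+Q)\bigr)^{-2a}\,dR^q_a(Q),$$
with $c>0$ independent of $a$. Consequently $I$ extends holomorphically to $\{\re a>0\}$, and for real $a>0$ it has the same sign as $\rho_p(x,h,y)$.
\end{proposition}

\begin{proof}
Congruence with $y^{-1/2}$ in \eqref{density} produces the factor $\det y^{\,2a-q}$ and reduces us to $y=1$. Then $\re M=h$ and $M^*M=x$, and the block determinant equals $\det X$ with $X=x-N^*N$.

As $N$ and $M$ have the same Hermitian part, we may write $N=M-i\Delta$ with $\Delta\in H_q$. This gives
$$X=\Ly^*\Delta-\Delta^2 .$$
If $X\in\Omega_q$, then $\Delta=(\Ly^*)^{-1}(X+\Delta^2)\in\Omega_q$. With $W=\Delta^{-1}$ we obtain
$$X=\Delta\,Q\,\Delta,\qquad Q=\Ly W-1 .$$
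Conversely, each $Q\in\Omega_q$ yields $W=\Ly^{-1}(1+Q)\in\Omega_q$ and hence $X\in\Omega_q$. So $K\mapsto Q$ is a diffeomorphism from the domain of integration onto $\Omega_q$. Since $dK=d\Delta=\det W^{-2q}\,dW$, we have
$$\det X^{\,a-q}\,dK=|\det\Ly|^{-1}\det Q^{\,a-q}\det W^{-2a}\,dQ .$$
This proves the formula. The last assertion follows from Lemma \ref{L2}.
\end{proof}

We next apply a Laplace transform to a diagonal block of $Q$. After a unitary change of basis we may assume that $M$ is lower triangular. Let $0\leq r\leq q$ and $n=q-r$, and let $\Ly_n$ be the Lyapunov operator of the lower right $n\times n$ block of $M$. For $P\in\Omega_r$ and $V\in M_{n,r}(\mathbb C)$ put
$$Q'=\begin{pmatrix}P&V^*\\V&VP^{-1}V^*\end{pmatrix}\in\Pi_q .$$
Denote by $W_1\in\Omega_r$ the upper left block of the positive definite matrix $\Ly^{-1}(1+Q')$, and by $S\in\Omega_n$ its Schur complement. Both depend on $(P,V)$ but not on $a$. For $\xi\in\Omega_n$ put $\eta=(\Ly_n^*)^{-1}\xi\in\Omega_n$.

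\begin{lemma}\label{duality}
For $a>q$,
\begin{equation}\label{mixed}
\Gamma_r(a)\Gamma_n(2a)\,I(a)=c\int\frac{\det P^{\,a-q}\,\det\xi^{\,2a-n}}{\det W_1^{\,2a}\,\det\eta^{\,a-r}}\;e^{-\tr\xi S}\,d\xi\,dV\,dP,
\end{equation}
where the integral is over $\Omega_n\times M_{n,r}(\mathbb C)\times\Omega_r$ and $c$ is independent of $a$. For $r=0$ this reads
\begin{equation}\label{dual}
I(a)=\int_{\Omega_q}e^{-\tr\eta}\det\eta^{-a}\,dR^q_{2a}(\xi),\qquad\eta=(\Ly^*)^{-1}\xi .
\end{equation}
\end{lemma}

\begin{proof}
Each $Q\in\Omega_q$ is uniquely of the form $Q'+(0\oplus Q_2)$ with $Q_2\in\Omega_n$. Here $\det Q=\det P\det Q_2$ and $dQ=c\,dP\,dV\,dQ_2$. The last $n$ basis vectors span an $M$-invariant subspace, so \eqref{inverse} gives $\Ly^{-1}(0\oplus Q_2)=0\oplus\Ly_n^{-1}Q_2$. Therefore
$$\det\Ly^{-1}(1+Q)=\det W_1\cdot\det(S+\Ly_n^{-1}Q_2).$$
Now use \eqref{laplace} twice, together with $\tr(\xi\,\Ly_n^{-1}Q_2)=\tr(\eta Q_2)$ and Tonelli's theorem:
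$$\int_{\Omega_n}\frac{\det Q_2^{\,a-r-n}\,dQ_2}{\det(S+\Ly_n^{-1}Q_2)^{2a}}=\frac{\Gamma_n(a-r)}{\Gamma_n(2a)}\int_{\Omega_n}\det\xi^{\,2a-n}\,e^{-\tr\xi S}\det\eta^{\,r-a}\,d\xi .$$
As $\Gamma_q(a)=c\,\Gamma_r(a)\Gamma_n(a-r)$, this yields \eqref{mixed}. For $r=0$ we have $S=\Ly^{-1}1$, and thus $\tr\xi S=\tr\eta$.
\end{proof}

The factor $\Gamma_n(a-r)$, which is responsible for the sign changes of $R^q_a$, has disappeared from \eqref{mixed}. This gives the continuous range.

\begin{proposition}\label{continuous}
If $a>0$ and $q\leq\lceil a\rceil+\lceil2a\rceil$, then $I(a)>0$.
\end{proposition}

\begin{proof}
Choose $r=\min(\lceil a\rceil,q)$. Then $n\leq\lceil2a\rceil$, and therefore
$$a>a_0:=\max\bigl(0,\,r-1,\,\tfrac{n-1}{2}\bigr).$$
By Proposition \ref{riccati}, $f(s)=\Gamma_r(s)\Gamma_n(2s)I(s)$ is holomorphic for $\re s>a_0$. By \eqref{mixed}, for $s>q$ it has the form $f(s)=\int e^{s\varphi}\,dm$ with a real function $\varphi$ and a positive measure $m\neq0$, both independent of $s$.

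The part of this integral over $\{\varphi\geq0\}$ converges for all $s$ and is entire. The part over $\{\varphi<0\}$ is the Laplace transform of a positive measure on $(0,\infty)$. By Landau's theorem \cite[Chapter II, Theorem 5b]{Wi41}, such a transform is singular at its abscissa of convergence. Hence the integral converges and equals $f(s)$ for all $s>a_0$. So $f(a)>0$, and $\Gamma_r(a)\Gamma_n(2a)>0$ as well.
\end{proof}

For the half-integers we continue \eqref{dual} directly. Some care is needed, because $\det\eta^{-a}$ is singular on a part of $\supp R^q_{2a}$.

\begin{proposition}\label{half}
If $2a\in\mathbb N$, then $I(a)\geq0$.
\end{proposition}

\begin{proof}
Write $M=g\,\mathrm{diag}(z_1,\ldots,z_q)\,g^{-1}$ with $|\det g|=1$, and put $G=(g^*g)^{-1}$. By \eqref{inverse}, $g^*\eta g=E\circ(g^*\xi g)$, where $\circ$ is the entrywise product and
$$E_{jl}=\int_0^\infty e^{-i\tau\overline{z}_j}e^{i\tau z_l}\,d\tau=\frac{i}{z_l-\overline z_j}\,.$$
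Since the $z_j$ are distinct, $E$ is positive definite. By Schur's product theorem, $E\circ\xi\geq c\,\mathrm{diag}(\xi_{11},\ldots,\xi_{qq})$ for $\xi\in\Pi_q$. So the open set $\mathcal U=\{\xi\in H_q:E\circ\xi\in\Omega_q\}$ contains every $\xi\in\Pi_q$ with positive diagonal. For $s>q$, formula \eqref{dual} becomes
\begin{equation}\label{cauchy}
I(s)=\int_{\Omega_q} e^{-\tr G(E\circ\xi)}\det(E\circ\xi)^{-s}\,dR^q_{2s}(\xi).
\end{equation}

We identify $t\in(0,\infty)^q$ with a diagonal matrix and write $d^\times t=\prod_jdt_j/t_j$. Choose $0\leq\chi\in C_c^\infty((0,\infty)^q)$ with $\int\chi\,d^\times t=1$, and put $\delta(\xi)=(\xi_{11}^{1/2},\ldots,\xi_{qq}^{1/2})$. Insert $1=\int\chi(t^{-1}\delta(\xi))\,d^\times t$ into \eqref{cauchy} and substitute $\xi\mapsto t\xi t$. This substitution multiplies $R^q_{2s}$ by $\det t^{\,4s}$, and $E\circ(t\xi t)=t(E\circ\xi)t$. We obtain
$$I(s)=\int\chi(\delta(\xi))\,F_s(\xi)\,dR^q_{2s}(\xi),$$
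where
$$F_s(\xi)=\det(E\circ\xi)^{-s}\int_{(0,\infty)^q}e^{-\tr(G\,t(E\circ\xi)t)}\det t^{\,2s}\,d^\times t .$$
For $\xi$ in a compact subset of $\mathcal U$ we have $\tr(G\,t(E\circ\xi)t)\geq c|t|^2$. Hence $s\mapsto F_s$ is holomorphic on $\{\re s>0\}$ with values in $C^\infty(\mathcal U)$, and $F_s>0$ for real $s>0$.

The set $\{\xi\in\Pi_q:\delta(\xi)\in\supp\chi\}$ is a compact subset of $\mathcal U$. Choose $0\leq\theta\in C_c^\infty(\mathcal U)$ equal to $1$ on it. Then
$$s\mapsto\bigl\langle R^q_{2s},\ \theta\cdot\chi(\delta(\,\cdot\,))\cdot F_s\bigr\rangle$$
is holomorphic for $\re s>0$ and equals $I(s)$ for $s>q$. It therefore equals $I(s)$ throughout. At $s=a$ the test function is non-negative, and $R^q_{2a}$ is a positive measure because $2a\in\mathbb N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
For $a=0$ the distribution $R_p^{2q}$ is itself positive. For $a>0$, Lemma \ref{L2} shows that $\rho_p$ is a locally integrable function, which vanishes outside $\mathcal C$. By Propositions \ref{riccati}, \ref{continuous} and \ref{half} it is non-negative almost everywhere on $\mathcal C$.
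\end{proof}

\begin{remark}
For $p=q+\frac12$ the measure $R^q_1$ is carried by the matrices $vv^*$, and undoing the substitution in the last proposition gives the explicit formula
$$I(\tfrac12)=\pi^{-q}\det E^{-1/2}\int_{\mathbb C^q}e^{-\tr G(E\circ vv^*)}\,\frac{dv}{|v_1\cdots v_q|}\,.$$
\end{remark}

It remains to condition on $(x,y)$ and to treat arguments of small rank.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{reduction}, the first assertion only requires that $\Phi^p_{x,y}$ be positive definite. The second then follows, since $2a\notin\mathbb N_0$ and $a\geq(q-1)/3$ imply $\lceil a\rceil+\lceil2a\rceil>q-1$.

\smallskip
(1) Assume first that $2a\in\mathbb N_0$ or $q\leq\lceil a\rceil+\lceil2a\rceil$. By Theorem \ref{riesz}, $g_p$ is a probability measure. By \eqref{fourier}, its marginal in $(x,y)$ is $\gamma_p\otimes\gamma_p$, where $\gamma_p=e^{-\tr x}R^q_p$. For polynomials $u$ and $f$ we claim that
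\begin{equation}\label{moments}
\int u(x,y)f(h)\,dg_p=\iint u(x,y)\,L^p_{x,y}(f)\,d\gamma_p(x)\,d\gamma_p(y).
\end{equation}
For integer $p$, the measure $g_p$ is the law of $(X^*X,\re(X^*Y),Y^*Y)$ for independent standard Gaussian $X,Y\in M_{p,q}(\mathbb C)$. So \eqref{moments} holds by the unitary invariance of $Y$. By \eqref{fourier} and \eqref{laplace}, the moments of $g_p$ and $\gamma_p$ are polynomials in $p$. Hence \eqref{moments} holds in general by interpolation.

Polynomials are dense in $L^2(\gamma_p\otimes\gamma_p)$, because this measure has an exponential moment. Thus for almost all $(x,y)$ the conditional law of $h$ has the moments $L^p_{x,y}(f)$. Their generating function $\Phi^p_{x,y}$ is entire, so it is the Fourier transform of this law, and in particular positive definite. Such pairs $(x,y)$ are dense in $\Pi_q^2$, and positive definiteness is preserved under pointwise limits.

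\smallskip
(2) Since $\Phi^p_{x,y}=\Phi^p_{y,x}$, we are left with the case where $n=\rank y$ satisfies $0<n<q$ and $n\leq\lceil a\rceil+\lceil2a\rceil$. By continuity we may assume that $x\in\Omega_q$. For $g\in GL_q(\mathbb C)$ we have $\Phi^p_{g^*xg,\,g^*yg}(\zeta)=\Phi^p_{x,y}(g\zeta g^*)$. So we may further assume that $x=1$ and $y=s^2\oplus0$ with $s\in\Omega_n$. Let $\zeta_1\in H_n$ and $\zeta_2\in M_{q-n,n}(\mathbb C)$ be the two blocks formed by the first $n$ columns of $\zeta$. Then
$$\Phi^p_{x,y}(\zeta)=\J_p(Z_1^*Z_1+Z_2^*Z_2),\qquad Z_1=\zeta_1s,\quad Z_2=\zeta_2s .$$
Let $m_a$ be the probability measure on $\{w\in M_{q-n,n}(\mathbb C):w^*w<1\}$ with density proportional to $\det(1-w^*w)^a$. We claim that
\begin{equation}\label{split}
\J_p(Z_1^*Z_1+Z_2^*Z_2)=\int e^{-2i\re\tr(w^*Z_2)}\,\J_{n+a}\bigl(Z_1(1-w^*w)Z_1^*\bigr)\,dm_a(w).
\end{equation}

For integer $p$ this follows from \eqref{group} in rank $n$. Indeed, the first $q-n$ rows $w$ of a uniform $p\times n$ isometry have the law $m_a$. The other rows form the matrix $\sigma'(1-w^*w)^{1/2}$, with an independent uniform $(n+a)\times n$ isometry $\sigma'$. The moments of $m_a$ are rational in $a$, since in terms of singular values they are ratios of finite sums of products of beta integrals. So \eqref{split} holds for all $p\geq q$ by interpolation.

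The Bessel function in the integrand of \eqref{split} is $\Phi^{n+a}_{x',1}(\zeta_1)$ in rank $n$, with $x'=s(1-w^*w)s$. It is positive definite by step (1). Hence the integrand, and with it $\Phi^p_{x,y}$, is a positive definite function of $\zeta$.
\end{proof}

\section{The type $B$ case}\label{typeB}

We finally return to the Bessel functions of type $B_n$ with multiplicity $(k',1)$. Let $\overline C_n=\{x\in\mathbb R^n:x_1\geq\ldots\geq x_n\geq0\}$, and write $l(x)$ for the number of non-zero entries of $x$.

\begin{corollary}\label{corB}
Let $k'\geq\frac12$, $n\in\mathbb N$ and $x,y\in\overline C_n$. Assume that
$$2k'\in\mathbb N\qquad\text{or}\qquad\min\bigl(l(x),l(y)\bigr)\leq\lceil k'-\tfrac12\rceil+\lceil2k'-1\rceil .$$
Then there is a compactly supported probability measure $\mu_{x,y}$ on $\overline C_n$ such that
$$J_{B_n}(k';\lambda,x)\,J_{B_n}(k';\lambda,y)=\int_{\overline C_n}J_{B_n}(k';\lambda,z)\,d\mu_{x,y}(z)\qquad\text{for all }\lambda\in\mathbb C^n .$$
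In particular, this holds for all $x,y\in\overline C_n$ if $k'\geq(2n+1)/6$.
\end{corollary}

\begin{proof}
Put $q=n$ and $p=k'+n-\frac12$, so that $a=k'-\frac12$. For each $v\in U_n(\mathbb C)$, Theorem \ref{main} applies to the pair $(x^2,vy^2v^*)$. The resulting measures depend continuously on $v$. For $\xi\in\Pi_n$ put $\Psi(\xi)=\int\J_p(\frac14\lambda^2u\xi u^*)\,du$. By \eqref{product} and the invariance of Haar measure,
$$\Psi(x^2)\Psi(y^2)=\int_{U_n(\mathbb C)}\int_{\Pi_n}\Psi\;d\bigl(\delta_{x^2}*_p\delta_{vy^2v^*}\bigr)\,dv .$$
Let $\mu_{x,y}$ be the image of $\int\delta_{x^2}*_p\delta_{vy^2v^*}\,dv$ under the map which sends $\xi$ to the ordered eigenvalues of $\xi^{1/2}$. The assertion follows from \eqref{radial}.
\end{proof}

\begin{remarks}
(1) Theorem 4.1 of \cite{BR24} describes the limits of $J_{B_n}(k'_n;i\lambda(n),\,\cdot\,)$ as $n\to\infty$ for an arbitrary sequence $k_n'\geq0$. By Corollary \ref{corB}, if $2k'_n\in\mathbb N$ or $k_n'\geq(2n+1)/6$, then every member of such a sequence satisfies a positive product formula. This includes the constant sequences $k'_n=2,3,4,\ldots$, which do not come from symmetric spaces.

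(2) The arguments considered in \cite{BR24} have a fixed number of non-zero entries while $n\to\infty$. For any real $k'\geq\frac12$, the corollary shows that translation by such an argument is positive in all ranks, provided that this number is at most $\lceil k'-\frac12\rceil+\lceil2k'-1\rceil$.

(3) We have not examined the support axioms in the definition of a hypergroup, which are verified in \cite{Ro07} for $p>2q-1$.

(4) Over $\mathbb R$ and $\mathbb H$, the Hermitian and the skew-Hermitian matrices have different dimensions. The substitution in Proposition \ref{riccati} is then not available, and the cases $k=\frac12$ and $k=2$ require a different idea.
\end{remarks}

\end{document}
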